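# The finite basis problem for finite inverse semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the six-element Brandt monoid $B_2^1$, with multiplication and inversion, lies in no finitely based variety generated by a finite algebra. Hence a finite inverse semigroup is finitely based if and only if it is strict. This was previously known when all subgroups are solvable (Kaďourek, 2003). We also show that a finite involution semigroup is nonfinitely based whenever its semigroup variety contains $B_2^1$. The proof uses graphs of large girth and large chromatic number.

## 1. Introduction

An algebra is *finitely based* if its identities follow from finitely many of them. We write $\mathsf V(A)$ for the variety generated by $A$. Every finite group is finitely based [15], while for arbitrary finite algebras the property is undecidable [14]. We settle the question for finite inverse semigroups, in their natural signature $(\cdot,{}^{-1})$.

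Maps act on the right. We write $1_C$ for the identity map on a set $C$, and $[u,v]$ for the partial map with domain $\{u\}$ that sends $u$ to $v$. The *Brandt monoid* $B=B_2^1$ consists of six partial injections of $\{0,1\}$: the empty map, the identity, and the four maps $[i,j]$.

An inverse semigroup is *strict* if it satisfies
$$ww^{-1}\approx w^{-1}w,\qquad\text{where } w=yxy^{-1}.$$
This is equivalent to its variety not containing $(B;\cdot,{}^{-1})$; see [16, Section XII.4].

### Previous results

Kleiman's work [12], together with the theorem for groups, shows that finite strict inverse semigroups are finitely based (see also [16, Section XII.4]). Kleiman [13] also proved that $(B;\cdot,{}^{-1})$ is not finitely based. This left open whether any non-strict finite inverse semigroup is finitely based; see [21] for background. The best previous result known to me is the following.

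> **Theorem** (Kaďourek [11]). A finite non-strict inverse semigroup *all of whose subgroups are solvable* is nonfinitely based.

More is known in signatures without inversion. A finite algebra is *inherently nonfinitely based* if it lies in no finitely based locally finite variety. Sapir [18] proved that $(B;\cdot)$ has this property, and Ren, Yue and Zhou [17] recently proved the same for $B$ as a semiring. Related recent semiring results appear in [20, 23].

That approach cannot work here, because Sapir [19] showed that $(B;\cdot,{}^{-1})$ is not inherently nonfinitely based. The theorems of [2, 7], which transfer nonfinite basis properties from semigroups to involution semigroups, do not apply either. They need an idempotent that the involution moves, and inverse semigroups have none.

### New results

**Theorem A.** *Let $\mathbf B$ be the set $B$ equipped with its multiplication and any further family of term operations of $(B;\cdot,{}^{-1},0,1)$; for example, $\mathbf B=(B;\cdot,{}^{-1})$. Let $\mathbf A$ be any finite algebra of the same type. If $\mathcal V$ is a variety with $\mathbf B\in\mathcal V\subseteq\mathsf V(\mathbf A)$, then $\mathcal V$ has no basis of identities in a bounded number of variables.*

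In the usual terminology, $(B;\cdot,{}^{-1})$ is *strongly nonfinitely based*. The algebra $\mathbf A$ need not be inverse, or even associative. By [19], the upper bound $\mathsf V(\mathbf A)$ cannot be replaced by an arbitrary locally finite variety.

**Theorem B.** *A finite inverse semigroup $(S;\cdot,{}^{-1})$ is finitely based if and only if it is strict.*

The "if" part is the known result above, and the "only if" part is a case of Theorem A. Three consequences are worth stating.

- Finite basability of a finite inverse semigroup is decidable in polynomial time, by testing one two-variable identity.
- The symmetric inverse monoid on $k$ points is nonfinitely based for every $k\ge2$. Kaďourek's theorem covers only $k\le4$.
- A finite inverse semigroup is finitely based with inversion if and only if it is finitely based without inversion. Indeed, the latter is already known to be equivalent to strictness [18, 21, 22].

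An *involution semigroup* is a semigroup with a unary operation satisfying $x^{**}\approx x$ and $(xy)^*\approx y^*x^*$.

**Theorem C.** *Let $(S;\cdot,{}^*)$ be a finite involution semigroup. If $(B;\cdot)\in\mathsf V(S;\cdot)$, then $(S;\cdot,{}^*)$ is nonfinitely based.*

Section 6 also removes the solvability hypothesis from a theorem of Gusev and Volkov [5] on power semigroups of groups. All these results rest on one construction.

**Theorem D.** *For all $m,n\ge1$ there is a finite inverse monoid $T$ with zero such that:*

1. *any $n$ elements of $T$ lie in a subalgebra of $(T;\cdot,{}^{-1},0,1)$ that belongs to $\mathsf V(B;\cdot,{}^{-1},0,1)$;*
2. *$(T;\cdot)\notin\mathsf V(S)$ for every semigroup $S$ with at most $m$ elements.*

*Proof of Theorem A from Theorem D.* Suppose $\mathcal V$ has a basis in $n$ variables. Let $S$ be the semigroup of all maps $A\to A$, and take $T$ for $n$ and $m=|S|$. Equip $T$ with the term operations that define $\mathbf B$. By (1), $T$ satisfies the basis, so $T\in\mathcal V\subseteq\mathsf V(\mathbf A)$.

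Let $x_1\cdots x_k\approx y_1\cdots y_l$ be an identity of $S$, with repeated variables allowed, and let $z$ be a new variable. Right multiplications of $\mathbf A$ belong to $S$, so $\mathbf A$ satisfies
$$(\cdots((zx_1)x_2)\cdots)x_k\approx(\cdots((zy_1)y_2)\cdots)y_l .$$
Hence so does $T$. Putting $z=1$ shows that $T$ satisfies the original identity. Thus $(T;\cdot)\in\mathsf V(S)$, contrary to (2). ∎

### Source of the method

The strategy comes from the work of Gao, Jackson, Ren and Zhao [4] on the semiring $S_7$, which builds on [9]. In [4, Section 2], large girth puts all few-generated subalgebras of a hypergraph algebra into a fixed small variety. In [4, Section 4], an evaluation in a finite algebra is treated as a colouring, so that large chromatic number excludes many finite algebras at once. Graph colouring was encoded in semigroups earlier by Jackson and McKenzie [8].

The arguments in [4] use addition to test all hyperedges simultaneously. We have no addition and must test edges one after another along a single word. The main new ingredient is a system of "transport" graphs that carries the effect of one monochromatic edge through the rest of the word.

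## 2. Two criteria

Let $\Omega$ be a finite set with at least two points. Among its partial injections, $0$ denotes the empty map and $1$ denotes $1_\Omega$. The *rank* of a partial injection is the size of its domain.

### Membership

Let $X$ be a set of partial injections of $\Omega$. Call $f:\Omega\to\{0,1\}$ *compatible* with $X$ if, for each $x\in X$, the integer $f(vx)-f(v)$ is independent of $v\in\operatorname{dom}x$. Say that $f$ *separates* a point $v$ from a set $D$ if $f(v)\notin f(D)$.

The following condition is in the spirit of Kaďourek's membership test [10].

**Lemma 1.** *Let $X$ be closed under inversion and contain $0$, $1$ and all maps $[u,v]$. Suppose that for every $x\in X\setminus\{0\}$ and every $v\notin\operatorname{dom}x$, some compatible function separates $v$ from $\operatorname{dom}x$. Then the monoid $\langle X\rangle$ belongs to $\mathsf V(B;\cdot,{}^{-1},0,1)$.*

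*Proof.* Let $\Phi$ be the set of nonconstant compatible functions. Since $X$ contains every $[u,u]$, these functions distinguish the points of $\Omega$. So $\Phi\neq\varnothing$, and we may identify each $v\in\Omega$ with $(f(v))_{f\in\Phi}\in\{0,1\}^\Phi$.

For $x\in X$ and $f\in\Phi$ put
$$x^f=\{(f(v),f(vx)):v\in\operatorname{dom}x\}.$$
By compatibility, $x^f$ is $[0,1]$, or $[1,0]$, or a restriction of the identity. Hence $x^f\in B$. Moreover $(x^{-1})^f=(x^f)^{-1}$, $0^f=0$ and $1^f=1$.

Put $\hat x=(x^f)_{f\in\Phi}\in B^\Phi$. The products of these elements form a subalgebra $U$ of $B^\Phi$. Let $B^\Phi$ act partially on $\{0,1\}^\Phi$ coordinatewise, with the action defined when it is defined in every coordinate.

Let $v\in\Omega$. If $v\in\operatorname{dom}x$, then $v\hat x=vx$. Otherwise $v\hat x$ is undefined: this is clear for $x=0$ and follows from separation for $x\ne0$. So the action of $\hat x_1\cdots\hat x_k$ restricts on $\Omega$ to $x_1\cdots x_k$. Restriction is therefore a surjection $U\to\langle X\rangle$ that preserves all four operations. ∎

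### Non-membership

Let $T$ be a semigroup of partial injections of $\Omega$, and let $c$ be any colouring of $\Omega$. Let $\mathbf w=t_1\cdots t_k$ be a nonempty word whose letters are elements of $T$. Write $u\xrightarrow{\mathbf w}v$ if there are points $v_j\in\operatorname{dom}t_j$ with
$$c(u)=c(v_1),\qquad c(v_jt_j)=c(v_{j+1})\quad(1\le j<k),\qquad c(v_kt_k)=c(v).$$
Thus we follow the letters of $\mathbf w$, but may at any time jump to a point of the same colour. The relation depends on $u$ and $v$ only through their colours. If $u\xrightarrow{\mathbf w}v$ and $v\xrightarrow{\mathbf w'}v'$, then $u\xrightarrow{\mathbf w\mathbf w'}v'$.

**Lemma 2.** *Suppose that $T$ contains all maps $[u,v]$. Let $o\in\Omega$, and let $\mathbf w$ be a word whose product in $T$ is undefined at $o$. Suppose that $o\xrightarrow{\mathbf w}o$ for every colouring of $\Omega$ with at most $2^m$ colours. Then $(T;\cdot)\notin\mathsf V(S)$ for every semigroup $S$ with $|S|\le m$.*

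*Proof.* Suppose $T\in\mathsf V(S)$. As $T$ is finite, there are a finite set $I$, a subsemigroup $U\le S^I$ and a surjective homomorphism $\varphi:U\to T$. Let $\pi_i:U\to S$ be the projections, and put
$$U_v=\varphi^{-1}([o,v])\qquad(v\in\Omega).$$
The set $U_o$ is a finite semigroup. Choose an idempotent $\varepsilon$ in its minimal ideal. Then $\varepsilon U_o\varepsilon$ is a group with identity $\varepsilon$. Let $q$ be its order.

Write $\mathbf w=t_1\cdots t_k$, choose preimages $\tilde t_j\in U$ of the letters, and put $y=\tilde t_1\cdots\tilde t_k$.

Fix $i\in I$, and colour each $v\in\Omega$ by the subset $c(v)=\pi_i(U_v)$ of $S$. This uses at most $2^m$ colours. If $v\in\operatorname{dom}t_j$, then $U_v\tilde t_j\subseteq U_{vt_j}$, and so
$$c(v)\,\pi_i(\tilde t_j)\subseteq c(vt_j).$$
Applying these inclusions along a sequence that witnesses $o\xrightarrow{\mathbf w}o$ gives $c(o)\pi_i(y)\subseteq c(o)$. In particular $\pi_i(\varepsilon y)\in\pi_i(U_o)$. Multiplying on both sides by $\pi_i(\varepsilon)$ gives $\pi_i(\varepsilon y\varepsilon)\in\pi_i(\varepsilon U_o\varepsilon)$. Hence $\pi_i((\varepsilon y\varepsilon)^q)=\pi_i(\varepsilon)$.

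This holds for every $i$, so $(\varepsilon y\varepsilon)^q=\varepsilon$. But $\varphi(\varepsilon y\varepsilon)=0$, whereas $\varphi(\varepsilon)=[o,o]$. This is a contradiction. ∎

## 3. The construction

Fix $m,n\ge1$, and put $d=2^m$ and $N=2n+1$. By Erdős's theorem [3], there is a finite simple graph $G$ with chromatic number greater than $d$ and no cycle of length at most $2n$. Orient its edges arbitrarily. The orientation serves only to name the two ends of each edge.

Let $s=|E(G)|$ and $r=2sd+1$. Take disjoint sets $M_0,\dots,M_N$, each of size $sr^2$, and one further point $o$. Put
$$M=M_0\cup\dots\cup M_N,\qquad Z=M\cup\{o\}.$$

We form a graph $\Gamma$ as a disjoint union of copies of $G$ of two kinds. Each edge $e$ of $\Gamma$ receives a set $D_e\subseteq Z$ and two distinct elements $p_e,q_e\in D_e$, called its *ports*.

**Transport copies.** Take one copy of $G$ for each $l\in\{1,\dots,N\}$ and each injection
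$$\lambda:E(G)\times\{1,2\}\to M_{l-1}\cup M_l.$$
We say that this copy and its edges have *level* $l$. For an edge $e$ of this copy put
$$p_e=\lambda(e,1),\qquad q_e=\lambda(e,2),\qquad D_e=(Z\setminus\operatorname{im}\lambda)\cup\{p_e,q_e\}.$$

**Exit copies.** Take $r$ further copies of $G$. They have $rs$ edges in all. Partition $M_N$ into sets $C_e$ of size $r$, one for each of these edges. Put
$$p_e=o,\qquad q_e=\text{any element of }C_e,\qquad D_e=\{o\}\cup C_e .$$

Call $z\in D_e\cap M$ *private to $e$* if $z\notin D_{e'}$ for every other edge $e'$ of the same copy of $G$. The definitions give two properties.

- **(P1)** Every $D_e$ contains $o$.
- **(P2)** Both ports of a transport edge are private to it. For an exit edge $e$, every element of $D_e\setminus\{o\}$ is private to $e$.

Let $E$ be the edge set of $\Gamma$. Let $\Omega$ be the disjoint union of $Z$, the vertex set of $\Gamma$, and
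$$\{(e,z):e\in E,\ z\in D_e\setminus\{p_e,q_e\}\}.$$
For $e\in E$ define a partial injection $x_e$ of $\Omega$, with domain $D_e$, by
$$p_ex_e=\text{the tail of }e,\qquad q_ex_e=\text{the head of }e,\qquad zx_e=(e,z)\ \text{ for all other }z\in D_e.$$
Let $Y_e$ be the image of $x_e$. It is disjoint from $Z$. For $e\ne e'$, the set $Y_e\cap Y_{e'}$ consists of the common ends of $e$ and $e'$, so it has at most one point.

Call $C\subseteq Z$ *admissible* if $o\in C$ or $C\subseteq M_0$. Admissible sets are closed under intersection, and they include $Z$ and every $D_e$. For $F\subseteq E$ put
$$X_F=\{x_e,x_e^{-1}:e\in F\}\cup\{1_C:C\text{ admissible}\}\cup\{[u,v]:u,v\in\Omega\}\cup\{0,1\}.$$
Let $T_F=\langle X_F\rangle$. We show that $T=T_E$ satisfies Theorem D.

## 4. Proof of Theorem D(1)

**Lemma 3.** *Any $n$ elements of $T$ lie in some $T_F$ with $|F|\le2n$.*

*Proof.* Introduce an extra index $\ast$, with $x_\ast=1_Z$ and $D_\ast=Y_\ast=Z$. We claim that each element of $T$ equals $1$, has rank at most one, or has the form
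$$x_e^{-1}1_Cx_{e'}\qquad(e,e'\in E\cup\{\ast\},\ C\text{ admissible}).$$
All generators are of these kinds. The product $x_{e'}x_{e''}^{-1}$ equals $1_{D_{e'}}$ if $e'=e''$, and has rank at most one otherwise. Hence the elements of these kinds are closed under multiplication, which proves the claim. Each element of $T$ therefore needs at most two edges. ∎

**Lemma 4.** *If $|F|\le 2n$, then $T_F\in\mathsf V(B;\cdot,{}^{-1},0,1)$.*

*Proof.* We apply Lemma 1 to $X_F$. Partial identities and maps of rank at most one impose no compatibility condition. So $f$ is compatible exactly when
$$\text{for each }e\in F,\quad f(zx_e)-f(z)\text{ is independent of }z\in D_e.\tag{$\dagger$}$$

By the choice of $G$, the edges in $F$ form a forest. Call its components *trees*. Each tree $K$ lies in one copy of $G$. Put $Y_K=\bigcup_{e\in K}Y_e$.

Partition $\Omega$ into *pieces*: the set $Z$, the sets $Y_K$, and the remaining points as singletons. To extend a function $g:Z\to\{0,1\}$ to a compatible function, it suffices to satisfy $(\dagger)$ on each $Y_K$ separately.

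We use the following observation twice. *If $g$ is constant on the set of all ports of edges of $K$, then the rule $f(zx_e)=g(z)$, for $e\in K$ and $z\in D_e$, is well defined on $Y_K$ and satisfies $(\dagger)$.* Indeed, a point lying in two of the sets $Y_e$ is a vertex of $\Gamma$, and only ports are mapped to vertices.

**Step 1: three kinds of compatible functions.**

(a) *The indicator function of any piece is compatible.* It is constant on $D_e$ and constant on $Y_e$ for each $e\in F$.

(b) *There is a compatible $h$ with $h=1$ on $M_0$ and $h(o)=0$.*

Since $|F|<N$, some level $l\in\{1,\dots,N\}$ has no edge in $F$. Let $g$ be the indicator function of $M_0\cup\dots\cup M_{l-1}$ on $Z$. It equals $1$ on all ports of levels below $l$. It equals $0$ on all ports of levels above $l$ and on all ports of exit edges. So the observation applies to every tree, and $g$ has a compatible extension $h$.

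(c) *For each $z\in M$, the indicator function $g$ of $\{z\}$ on $Z$ has a compatible extension $f_z$.*

Consider a tree $K$. If $z$ is not a port of any edge of $K$, use the observation. Otherwise $z$ is a port of some $e\in K$, and it is private to $e$ by (P2).

Deleting the edge $e$ splits $K$ into two subtrees, either of which may be a single vertex. Let $K'$ be the one containing the vertex $zx_e$. Give the value $1$ to $zx_e$ and to all points of $Y_{e'}$ for the edges $e'$ of $K'$. Give the value $0$ to the rest of $Y_K$.

Then $f_z(z'x_e)=g(z')$ for all $z'\in D_e$. For any other edge $e'$ of $K$, the function $f_z$ is constant on $Y_{e'}$, and $g$ vanishes on $D_{e'}$ because $z$ is private to $e$. So $(\dagger)$ holds, proving (c).

Condition $(\dagger)$ has two consequences for $e\in F$ and $z\in M$.

- **(c1)** If $z\notin D_e$, then $f_z$ is constant on $Y_e$.
- **(c2)** If $z\in D_e$, then $f_z$ distinguishes $zx_e$ from every other point of $Y_e$.

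**Step 2: separation.** The nonempty proper subsets of $\Omega$ that are domains of members of $X_F$ are admissible sets, sets $Y_e$ with $e\in F$, and singletons. Let $D$ be one of them, and let $v\notin D$. The set $D$ lies in one piece. By (a), we may assume that $v$ lies in the same piece.

*Case 1: $D$ is admissible.* Then $v\in Z$. If $v\in M$, use $f_v$. If $v=o$, then $D\subseteq M_0$, and we use $h$.

*Case 2: $D=Y_e$, with $e$ in a tree $K$.* Choose a shortest sequence $e=e_0,e_1,\dots,e_k$ of edges of $K$ such that consecutive edges share a vertex and $v\in Y_{e_k}$. Then $k\ge1$ and the edges are distinct. Let $u$ be the common vertex of $e_{k-1}$ and $e_k$. By minimality, $u\ne v$.

The elements $ux_{e_k}^{-1}$ and $vx_{e_k}^{-1}$ of $D_{e_k}$ are distinct, and the first is a port. By (P2), at least one of them is private to $e_k$. Call it $z$.

By (c2), $f_z(u)\ne f_z(v)$. By (c1), $f_z$ is constant on each of $Y_{e_0},\dots,Y_{e_{k-1}}$. Consecutive sets in this list intersect, so $f_z$ is constant on their union. This union contains $D$ and $u$. Hence $f_z$ separates $v$ from $D$.

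*Case 3: $D=\{u\}$.* If $u,v\in Z$, then one of them is some $z\in M$, and we use $f_z$. Otherwise $u\in Y_e$ for some $e\in F$. If $v\notin Y_e$, use Case 2. If $v\in Y_e$, then one of $u,v$ equals $zx_e$ with $z\in M$, and (c2) applies.

The hypotheses of Lemma 1 are satisfied. ∎

Lemmas 3 and 4 prove Theorem D(1).

## 5. Proof of Theorem D(2)

For $e\in E$, let $\mathbf y_e$ be the two-letter word $x_ex_e^{-1}$. Let $\mathbf t$ be the concatenation, in any fixed order, of the words $\mathbf y_e$ for all transport edges $e$. List the exit edges as $a_1,\dots,a_k$, and let $b=1_{M_0}$. Define
$$\mathbf w=(\mathbf y_{a_1}\mathbf t^N)(\mathbf y_{a_2}\mathbf t^N)\cdots(\mathbf y_{a_k}\mathbf t^N)\;b\;(\mathbf t^N\mathbf y_{a_k})\cdots(\mathbf t^N\mathbf y_{a_2})(\mathbf t^N\mathbf y_{a_1}).$$

In $T$, each $\mathbf y_e$ has value $1_{D_e}$. So the value of $\mathbf w$ is a product of partial identities, one of which is $b$. It is therefore undefined at $o$. By Lemma 2, it remains to show that $o\xrightarrow{\mathbf w}o$ for every colouring $c$ of $\Omega$ with at most $d$ colours.

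Fix such a colouring. Call an edge *monochromatic* if its two ends have the same colour. Every copy of $G$ has a monochromatic edge. The definition of the arrow relation gives two rules.

- **Waiting.** If $D_e$ contains a point of colour $c(u)$, then $u\xrightarrow{\mathbf y_e}u$.
- **Crossing.** If $e$ is monochromatic, then $p_e\xrightarrow{\mathbf y_e}q_e$ and $q_e\xrightarrow{\mathbf y_e}p_e$.

For the second rule, apply $x_e$, jump to the other end of $e$, and apply $x_e^{-1}$.

Call a point $u\in M_l$ *heavy* if more than $2s$ points of $M_l$ have colour $c(u)$. At most $2sd=r-1$ points of $M_l$ are not heavy. Hence any $r$ points of $M_l$ include a heavy point. In particular, every $M_l$ and every $C_{a_i}$ contains one.

**Lemma 5.** *If $u$ and $v$ are heavy, then $u\xrightarrow{\mathbf t^N}v$.*

*Proof.* For a transport edge $e$, the set $Z\setminus D_e$ has fewer than $2s$ points. So a heavy point can wait through $\mathbf y_e$. In particular, $u\xrightarrow{\mathbf t}u$ for every heavy $u$.

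Now let $u\in M_{l-1}$ and $v\in M_l$ be heavy. Choose an injection $\lambda$ such that every $\lambda(e,1)$ lies in $M_{l-1}$ and has colour $c(u)$, and every $\lambda(e,2)$ lies in $M_l$ and has colour $c(v)$. The corresponding transport copy has a monochromatic edge $e$. Crossing at $\mathbf y_e$ and waiting through all other factors of $\mathbf t$ gives both $u\xrightarrow{\mathbf t}v$ and $v\xrightarrow{\mathbf t}u$.

Every $M_l$ contains a heavy point. So heavy points of $M_l$ and $M_{l'}$ are joined by $|l-l'|$ such steps if $l\ne l'$, and by two steps if $l=l'$. In either case at most $N$ steps are needed. We wait through the unused copies of $\mathbf t$. ∎

Choose a monochromatic edge $e$ in each of the $r$ exit copies. Their ports $q_e$ are $r$ distinct points of $M_N$, so one of them is heavy. Let $a_j$ be the corresponding edge. We now traverse $\mathbf w$ from $o$.

1. By (P1), we can wait at $o$ until the first occurrence of $\mathbf y_{a_j}$. There we cross from $o=p_{a_j}$ to the heavy point $q_{a_j}$.
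2. For $i=j+1,\dots,k$, we use the next factor $\mathbf t^N$ to reach a heavy point of $C_{a_i}$, by Lemma 5. We wait there through $\mathbf y_{a_i}$.
3. We use the factor $\mathbf t^N$ just before $b$ to reach a heavy point of $M_0$. The letter $b$ fixes this point.
4. For $i=k,\dots,j+1$, we use the next $\mathbf t^N$ to reach a heavy point of $C_{a_i}$, and wait through $\mathbf y_{a_i}$.
5. We use the next $\mathbf t^N$ to reach $q_{a_j}$, cross to $o$ at $\mathbf y_{a_j}$, and wait at $o$ until the end.

Steps 2 and 4 are empty if $j=k$. Thus $o\xrightarrow{\mathbf w}o$. This completes the proof of Theorem D, and hence of Theorems A and B. ∎

## 6. Involution semigroups

We use standard facts about Green's relations in finite semigroups [6]. In particular, we use the Miller–Clifford lemma: if $L_a\cap R_b$ contains an idempotent, then $ab\in R_a\cap L_b$. A *projection* is an element $p$ with $p=p^2=p^*$.

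**Lemma 6.** *Let $S$ be a finite involution monoid. Suppose that a $\mathscr J$-class $J$ contains projections $p_0,p_1$ with $p_0p_1\notin J$. Then $(B;\cdot,{}^{-1})\in\mathsf V(S;\cdot,{}^*)$.*

*Proof.* We have $J^*=J$, so $p_1p_0=(p_0p_1)^*\notin J$. The projections are neither $\mathscr R$-related nor $\mathscr L$-related, since otherwise $p_0p_1\in\{p_0,p_1\}$. Also $1\notin J$, since the $\mathscr J$-class of $1$ is a group.

The four sets $H_{ij}=R_{p_i}\cap L_{p_j}$ are nonempty and pairwise disjoint, and $H_{ij}^*=H_{ji}$. Let $I$ be the ideal of elements strictly $\mathscr J$-below $J$. Then $I^*=I$.

The Miller–Clifford lemma gives $H_{ij}H_{jk}\subseteq H_{ik}$. For $j\ne j'$ we have $H_{ij}H_{j'k}\subseteq Sp_jp_{j'}S\subseteq I$. So $\{1\}\cup I\cup\bigcup_{i,j}H_{ij}$ is an involution subsemigroup. Sending $1$ to $1$, $I$ to $0$ and $H_{ij}$ to $[i,j]$ maps it homomorphically onto $(B;\cdot,{}^{-1})$. ∎

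*Proof of Theorem C.* By [18], $(S;\cdot)$ is inherently nonfinitely based. By [2, Theorem 3.1, Proposition 4.2 and Corollary 4.3], a finite involution semigroup with such a reduct either is itself inherently nonfinitely based, or satisfies
$$x^k\approx\bigl(x^k(x^k)^*\bigr)^kx^k$$
for some $k\ge1$. We may assume the latter. Then, for every idempotent $e$, the element $(ee^*)^k$ is a projection $\mathscr R$-related to $e$, and $(e^*e)^k$ is a projection $\mathscr L$-related to $e$.

Choose an integer $\omega\ge1$ such that all $\omega$-th powers in $S$ are idempotent. Take a subsemigroup $U$ of a finite power of $(S;\cdot)$ and a surjective homomorphism $\varphi:U\to(B;\cdot)$. Choose an idempotent $g\in U$ with $\varphi(g)=1$. Choose $a,b\in gUg$ with $\varphi(a)=[0,1]$ and $\varphi(b)=[1,0]$.

The idempotents $e=(ab)^\omega$ and $f=(ba)^\omega$ are $\mathscr J$-related in $gUg$. Applying $\varphi$ shows that $(efe)^\omega\ne e$. Pass to a coordinate in which this inequality holds, keeping the same names. We obtain an idempotent $g\in S$ and idempotents $e,f\in gSg$ that are $\mathscr J$-related in $gSg$ and satisfy $(efe)^\omega\ne e$.

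Let $h$ be a projection $\mathscr R$-related to $g$. Since $gh=h$ and $hg=g$, the map $x\mapsto xh$ is a semigroup isomorphism $gSg\to hSh$, with inverse $y\mapsto yg$. So we may assume $g=g^*$ and work in the involution monoid $gSg$.

Let $J$ be the $\mathscr J$-class of $e$ and $f$ in this monoid. If both $ef$ and $fe$ lay in $J$, then $ef\in R_e\cap L_f$ and $fe\in R_f\cap L_e$. The Miller–Clifford lemma would put $efe$ in the group $H_e$, giving $(efe)^\omega=e$. So, after exchanging $e$ and $f$ if necessary, $ef\notin J$.

Choose projections $p_0\mathrel{\mathscr L}e$ and $p_1\mathrel{\mathscr R}f$ in $gSg$. Then $p_0p_1=p_0\,ef\,p_1\notin J$. Lemma 6 and Theorem A complete the proof. ∎

**Corollary 7.** *The following involution semigroups are nonfinitely based.*

1. *The semigroup of all subsets of a finite group $Q$, under setwise product and inversion, whenever $Q$ has a non-normal subgroup.*
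2. *The Jones (Temperley–Lieb) monoid on $k\ge4$ strands, with the reflection involution.*

Part (1) was proved for solvable $Q$ in [5, Theorem 1.3]. For the definitions in part (2), see [1].

*Proof.* In both cases we apply Lemma 6 and Theorem A.

(1) Two distinct conjugate subgroups $H,H'$ are $\mathscr J$-related projections. We have $|HH'|>|H|$, and multiplication by a nonempty set never decreases cardinality. So $HH'$ is not $\mathscr J$-related to $H$.

(2) The standard generators $h_1,h_3$ are projections. They are $\mathscr J$-related, by the relations $h_ih_jh_i=h_i$ for $|i-j|=1$. Each has $k-2$ through strings, whereas $h_1h_3$ has $k-4$. Multiplication never increases the number of through strings, so $h_1h_3$ lies in a lower $\mathscr J$-class. ∎
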